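\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\omin}{\otimes_{\min}}
\newcommand{\omax}{\otimes_{\max}}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

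\numberwithin{equation}{section}

\begin{document}
\title[Effectively exact \cstar-algebras]{Effectively exact \cstar-algebras and computable tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that nuclearity can be characterised by computability alone: a computably presented \cstar-algebra is nuclear if and only if its maximal tensor products with computably presented algebras are all computable. The same condition for minimal tensor products holds if and only if the algebra embeds computably into the Cuntz algebra $\Ot$. Neither statement assumes an approximation property in advance.

In contrast with nuclearity, exactness does not effectivize. We construct a computably presented exact \cstar-algebra which is not isomorphic to any subalgebra of $\Ot$ generated by a computable sequence, and we show that every c.e.\ degree is the least degree of such a sequence for some exact algebra. Finally, we answer two questions of Eagle, Goldbring, McNicholl and Miller by proving that nuclearity is $\Pi^0_2$-complete both for computable and for c.e.\ presentations. Exactness is $\Pi^0_3$-complete for the former and $\Pi^0_4$-complete for the latter.
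\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A unital \cstar-algebra $A\subseteq B(H)$ is \emph{exact} if, for each finite tuple $\vec a$ from $A$ and each $\epsilon>0$, one can find unital completely positive (ucp) maps $\phi:A\to M_n$ and $\psi:M_n\to B(H)$ with $\max_i\|\psi\phi(a_i)-a_i\|<\epsilon$. It is \emph{nuclear} if $\psi$ can be chosen to take values in $A$. Kirchberg's embedding theorem \cite{KP} ties the two notions together: the separable exact algebras are precisely the subalgebras of one nuclear algebra, the Cuntz algebra $\Ot$. This theorem is the starting point of the classification of purely infinite \cstar-algebras.

We study these properties in Fox's framework of presentations \cite{Fox}. A presentation $A^\#$ is a sequence of \emph{special points} generating $A$, and the values of rational $*$-polynomials at these points are its \emph{generated points}. It is \emph{computable} if the norms of generated points can be computed, and \emph{c.e.} if they can be computably approximated from above. Eagle, Goldbring, McNicholl and Miller \cite{EGMM} proved that, for a computable presentation of a nuclear algebra, the maps $\phi$ and $\psi$ can always be found by an algorithm. They also proved that $\Ot$ has only one computable presentation up to computable isomorphism, and they embedded several classes of nuclear algebras computably into it.

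Two questions arise from their work. \emph{Is nuclearity determined by its computational consequences? And which computable presentations embed computably into $\Ot$?} We answer both in terms of tensor products. For computable presentations of $A$ and $B$, the maximal norm on $A\odot B$ can be approximated from above and the minimal norm from below. If $A$ is nuclear, the two norms agree and so are computable. Our first result is a converse.

\begin{theoremA}[Theorem \ref{thm:max}]
There is a computable presentation $D^\#$ such that, for every computable presentation $A^\#$, the following are equivalent:
\begin{enumerate}
\item $A$ is nuclear;
\item $(A\omax B)^\#$ is computable for every computable presentation $B^\#$;
\item $(A\omax D)^\#$ is computable.
\end{enumerate}
If these fail, an oracle computes $(A\omax D)^\#$ if and only if it computes the halting problem.
\end{theoremA}

For the minimal norm, the same condition answers the second question. We call $A^\#$ \emph{effectively exact} if the maps $\phi$ in the definition of exactness can be found by an algorithm (Definition \ref{def:effexact}).

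\begin{theoremB}[Theorem \ref{thm:min}]
For a computable presentation $A^\#$, the following are equivalent:
\begin{enumerate}
\item $A^\#$ embeds computably into $\Ot$;
\item $A^\#$ embeds computably into a computable presentation of a nuclear algebra;
\item $A^\#$ is effectively exact;
\item $(A\omin B)^\#$ is computable for every computable presentation $B^\#$.
\end{enumerate}
\end{theoremB}

Condition (4) assumes neither that $A$ is exact nor that the algorithms are uniform in $B^\#$. Nevertheless it produces a computable embedding into $\Ot$.

The closest classical results are those of Kirchberg and Wassermann \cite{KW}: an algebra is nuclear, respectively exact, if and only if maximal, respectively minimal, tensoring with it preserves continuity of \cstar-bundles. To prove Theorems A and B we need discontinuities which are witnessed by computable algebras. We obtain them from finite-dimensional operator spaces, using the interplay between duality and exactness found by Pisier and by Junge and Pisier (see \cite{JP} and \cite[Chapters 17 and 21]{Pisier}). We then use the recursion theorem, as in the Kreisel--Lacombe--Shoenfield continuity theorem, to turn an algorithm for a tensor norm into a rate of convergence. The last step, from this rate to an embedding, uses Kirchberg's theorem and the uniqueness argument of Kirchberg and Phillips \cite{KP}. Particular tensor norms were already known to be uncomputable: for the minimal tensor square of $C^*(F_\infty)$ this follows from $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}; see \cite{FNT} for the connection. Our proofs do not use that result.

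In view of \cite{EGMM}, one might expect every computable presentation of an exact algebra to satisfy the conditions of Theorem B. Farah, Toms and T\"ornquist \cite{FTT} proved a Borel version of Kirchberg's theorem. The computable version is false, and changing the presentation does not repair it.

\begin{theoremC}[Theorem \ref{thm:degree}]
For every c.e.\ set $C$ there is a computably presented exact \cstar-algebra $A$ with the following property: some $X$-computable sequence in $\Ot$ generates a copy of $A$ if and only if $X$ computes $C$.
\end{theoremC}

We finish with index sets. It is shown in \cite{EGMM} that nuclearity is $\Pi^0_2$ for computable presentations and $\Pi^0_2$-hard for c.e.\ presentations. Questions 6.2 and 6.11 there ask for the matching bounds. Both have positive answers.

\begin{theoremD}[Theorem \ref{thm:nucindex}]
Nuclearity is $\Pi^0_2$-complete within the class of computable presentations, and also within the class of c.e.\ presentations.
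\end{theoremD}

For a Borel counterpart of the first assertion, see Kania \cite{Kania}. The upper bound for c.e.\ presentations comes from the Connes--Haagerup theorem that nuclearity is equivalent to amenability. For exactness, passing to c.e.\ presentations does cost a quantifier.

\begin{theoremE}[Theorem \ref{thm:exindex}]
Exactness is $\Pi^0_3$-complete within the class of computable presentations and $\Pi^0_4$-complete within the class of c.e.\ presentations. Computable embeddability into $\Ot$ is $\Sigma^0_3$-complete within the class of computable presentations.
\end{theoremE}

Theorem B concerns embeddings only. We do not construct conditional expectations, so we do not address \cite[Question 5.4]{EGMM}.

Section \ref{sec:os} develops the operator space tools. Theorems A, B and C are proved in Sections \ref{sec:max}, \ref{sec:min} and \ref{sec:counter}, and Theorems D and E in Section \ref{sec:index}. Our general references are \cite{BO} for \cstar-algebras, \cite{Paulsen,Pisier} for operator spaces and \cite{Soare} for computability.

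\subsection*{Conventions}
All \cstar-algebras and embeddings are unital, and the unit is one of the special points of a presentation. The only exception is the copy of $A$ in Theorem C, which need not contain the unit of $\Ot$. We write $M_n$ for $M_n(\C)$, and ``rational'' means over $\Q(i)$. The algebra $\Ot$ carries its standard computable presentation. The special points of $(A\omin B)^\#$ and $(A\omax B)^\#$ are the elements $a\otimes1$ and $1\otimes b$ with $a,b$ special. We use the computable functional calculus \cite{EM} freely. All of our arguments relativize to an oracle.

\section{Computable operator spaces}\label{sec:os}

\subsection{Tensor product presentations}

We rely on the following known results.

\begin{fact}\label{fact:basic}
The following hold uniformly in the data.
\begin{enumerate}
\item If $A^\#$ is computable, then so is $M_n(A)^\#$ \cite[Proposition 1.7]{UHF}.
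\item The universal \cstar-algebra on bounded generators subject to a c.e.\ set of rational relations $\|p(\vec x)\|\le r$ has a c.e.\ standard presentation \cite[Theorem 3.3]{Fox}.
\item If $A^\#$ is computable and $\vec a$ is a tuple of generated points, then the set $\{\phi(\vec a):\phi:A\to M_n\text{ ucp}\}$ is computably compact \cite[Corollary 2.7]{EGMM}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:semi}
Let $A^\#$ and $B^\#$ be computable. Then $(A\omax B)^\#$ is c.e., and norms in $(A\omin B)^\#$ are uniformly left-c.e. In particular, both presentations are computable if $A$ is nuclear.
\end{lemma}

\begin{proof}
The algebra $A\omax B$ is universal for two $*$-commuting families of generators satisfying the strict rational upper bounds on norms that hold in $A^\#$ and $B^\#$. So Fact \ref{fact:basic}(2) applies. Compressing a faithful representation of $B$ to finite-dimensional subspaces shows that
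\[
\Big\|\sum_i a_i\otimes b_i\Big\|_{\min}=\sup_n\ \max_{\phi:B\to M_n\text{ ucp}}\Big\|\sum_i a_i\otimes\phi(b_i)\Big\|.
\]
Each maximum is computable by Fact \ref{fact:basic}(1) and (3).
\end{proof}

For a sequence of presentations $B_e^\#$, let $\bigoplus^+_e B_e$ be the unitization of the $c_0$-direct sum, presented by its unit and the special points of all the $B_e^\#$. The norm of a generated point is the maximum of finitely many norms in the summands and the modulus of a scalar. Hence this presentation is computable (c.e.) if the $B_e^\#$ are uniformly computable (c.e.). The algebra is nuclear (exact) if and only if each $B_e$ is. For either tensor norm, $A\otimes B_e$ is a direct summand of $A\otimes\bigoplus_e^+B_e$.

\subsection{Duals and truncations}

A \emph{computable operator space} is an operator space structure $E$ on some $\C^k$ for which the norm of a rational point of $M_m(E)$ is computable, uniformly in the point and in $m$. For example, a linearly independent tuple of computable points of a computable presentation spans a computable operator space. Linear independence is a c.e.\ condition, since it says that the minimum of $\|\sum c_ia_i\|$ over the Euclidean unit sphere is positive. The unit ball of $M_m(E)$ is computably compact, being the image of $[0,1]$ times a Euclidean sphere under $(r,x)\mapsto rx/\|x\|$.

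Write $u^{(m)}$ for the $m$-th amplification of a linear map $u$. Smith's lemma \cite[Proposition 8.11]{Paulsen} says that $\|u\|_\cb=\|u^{(m)}\|$ when $u$ takes values in $M_m$. The dual $E^*$ is defined by $M_m(E^*)=CB(E,M_m)$, and we give it the basis $(e_i^*)$ dual to the standard basis $(e_i)$. For elements $g_i$ of an operator space $G$,
\begin{equation}\label{eq:dual}
\Big\|\sum_i g_i\otimes e_i^*\Big\|_{G\omin E^*}=\|u\|_\cb,\qquad\text{where }u:E\to G,\ u(e_i)=g_i .
\end{equation}

The \emph{$n$-th truncation} $E_{[n]}$ is the vector space $E$ with the matrix norms
\[
\|x\|_{M_m(E_{[n]})}:=\max\{\|v^{(m)}(x)\|:\ v:E\to M_n,\ \|v\|_\cb\le1\}.
\]
We set $\gamma_n(E):=\|\id:E_{[n]}\to E\|_\cb\ge1$.

\begin{lemma}\label{lem:trunc}
Let $E$ and $F$ be finite-dimensional operator spaces.
\begin{enumerate}
\item If $E$ is computable, then so are $E^*$ and $E_{[n]}$, uniformly in $E$ and $n$.
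\item For $m\le n$, we have $M_m(E_{[n]})=M_m(E)$ and $M_m((E_{[n]})^*)=M_m(E^*)$ isometrically.
\item Every linear $u:F\to E$ satisfies $\|u^{(n)}\|\le\|u\|_\cb\le\gamma_n(E)\|u^{(n)}\|$.
\item If $u:F\to E$ is bijective, then $\gamma_n(F)\le\|u\|_\cb\|u^{-1}\|_\cb\,\gamma_n(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Smith's lemma, a norm in $M_m(E^*)$ is the maximum of a computable function on the unit ball of $M_m(E)$. A norm in $M_m(E_{[n]})$ is in turn such a maximum on the unit ball of $M_n(E^*)$.

(2) Take $E\subseteq B(H)$ and $x\in M_m(E)$. Choose unit vectors $\xi,\eta\in H^m$ with $|\langle x\xi,\eta\rangle|$ close to $\|x\|$. The coordinates of each of $\xi$ and $\eta$ span a subspace of dimension at most $n$. Compressing to these subspaces gives a complete contraction $v:E\to M_n$ with $\|v^{(m)}(x)\|\ge|\langle x\xi,\eta\rangle|$. This proves the first equality. The second follows from it by Smith's lemma.

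(3), (4) For a complete contraction $v:E\to M_n$, Smith's lemma gives $\|vu\|_\cb\le\|u^{(n)}\|$. Hence $\|u:F\to E_{[n]}\|_\cb\le\|u^{(n)}\|$, and (3) follows. Apply (3) to $u:F_{[n]}\to E$ and use (2): this map has cb-norm at most $\gamma_n(E)\|u:F\to E\|_\cb$. Composing with $u^{-1}$ gives (4).
\end{proof}

We also use the usual perturbation estimate. Let $\vec a$ be linearly independent in a \cstar-algebra, let $f_i$ be the coordinate functionals on its span, and suppose that $\eta:=\sum_i\|f_i\|\|a_i-b_i\|<1$. Then $\vec b$ is linearly independent, and $u:a_i\mapsto b_i$ satisfies
\begin{equation}\label{eq:perturb}
\|u\|_\cb\le1+\eta,\qquad\|u^{-1}\|_\cb\le(1-\eta)^{-1}.
\end{equation}

\begin{fact}[Kirchberg, Pisier; see {\cite[Chapter 17]{Pisier}}]\label{fact:exact}
A \cstar-algebra $A$ is exact if and only if $\inf_n\gamma_n(E)=1$ for every nonzero finite-dimensional $E\subseteq A$.
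\end{fact}

By \eqref{eq:perturb} and Lemma \ref{lem:trunc}(4), it is enough to test spans of linearly independent generated points.

\subsection{The universal \cstar-algebra of an operator space}

Let $C^*\langle E\rangle$ be the universal unital \cstar-algebra generated by a completely contractive image of $E$. It contains $E$ completely isometrically. We present it by the unit and the images $x_1,\dots,x_k$ of the basis vectors.

\begin{proposition}\label{prop:universal}
If $E$ is a computable operator space, then $C^*\langle E\rangle^\#$ is computable, uniformly in $E$. Moreover, for every $*$-polynomial $p$,
\begin{equation}\label{eq:rfd}
\|p(\vec x)\|=\sup_n\ \max\{\|p(v(e_1),\dots,v(e_k))\|:\ v\in M_n(E^*),\ \|v\|\le1\}.
\end{equation}
\end{proposition}

\begin{proof}
Represent $C^*\langle E\rangle$ faithfully, and let $P_n$ be finite-rank projections increasing to the identity. The tuples $P_n\vec xP_n$ define complete contractions of $E$ into matrix algebras and converge $*$-strongly to $\vec x$. This gives the well-known formula \eqref{eq:rfd}. By Lemma \ref{lem:trunc}(1) the maxima are computable, so the norm is left-c.e.

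The defining relations of $C^*\langle E\rangle$ are the inequalities $\|Z\|\le r$, where $Z=\sum_ic_i\otimes x_i$ with rational $c_i\in M_m$, and $r$ is a rational greater than $\|\sum_ic_i\otimes e_i\|$. They form a c.e.\ set. Replace each by the entries of the equation $Z^*Z+Y^*Y=r^2$, where $Y$ is a matrix of new generators of norm at most $r$. A tuple $\vec x$ satisfies the old relations if and only if it extends to a solution of the new ones. By Fact \ref{fact:basic}(2), the norm is right-c.e.
\end{proof}

Combining an upper bound from relations with a lower bound from finite-dimensional representations is the method of Fritz, Netzer and Thom \cite{FNT}.

\subsection{Switching to a matrix approximation}

Let $B^\#$ be a computable presentation with special points $1,x_1,\dots,x_k$. Enumerate the rational $*$-polynomials in $k$ variables, constant terms allowed, as $p_0,p_1,\dots$. A \emph{matrix approximation} of $B^\#$ is a computable sequence of tuples $\vec y^{\,s}\in(M_{d_s})^k$ of rational matrices such that
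\begin{equation}\label{eq:approx}
\big|\,\|p_j(\vec y^{\,s})\|-\|p_j(\vec x)\|\,\big|<2^{-s}\qquad(j\le s).
\end{equation}
Given such a sequence and a c.e.\ set $C$, define
\[
B_e^C:=\begin{cases}B,\text{ presented by }1,\vec x,&\text{if }e\notin C,\\ C^*(1,\vec y^{\,s}),\text{ presented by }1,\vec y^{\,s},&\text{if $e$ enters $C$ at stage $s$.}\end{cases}
\]

\begin{lemma}\label{lem:switch}
These presentations are computable, uniformly in $e$ and in an index for $C$.
\end{lemma}

\begin{proof}
To find the norm of $p_j$ to within $2^{-n}$, enumerate $C$ up to stage $\max(j,n)$. If $e$ has appeared, at stage $s$ say, use $\|p_j(\vec y^{\,s})\|$. Otherwise use $\|p_j(\vec x)\|$. By \eqref{eq:approx}, this is close enough even if $e$ appears later.
\end{proof}

\section{Maximal tensor products}\label{sec:max}

Let $\cW:=\{z\in\C^6:z_1+z_2+z_3=z_4+z_5+z_6\}$. This is an operator system and, with a rational basis, a computable operator space. Kavruk \cite{Kavruk} proved that $A$ is nuclear if and only if the minimal and maximal operator system tensor products of $A$ and $\cW$ agree. As one factor is a \cstar-algebra, the maximal product equals the commuting product \cite[Section 6]{KPTT}. His theorem can thus be stated as follows.

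\begin{fact}\label{fact:kavruk}
Suppose that, for all ucp maps $\phi:A\to B(H)$ and $\psi:\cW\to B(H)$ with commuting ranges, the map $a\otimes w\mapsto\phi(a)\psi(w)$ is completely positive on $A\omin\cW$. Then $A$ is nuclear.
\end{fact}

\begin{lemma}\label{lem:detect}
Let $P:=C^*\langle\cW\rangle$. If $A\omax P=A\omin P$, then $A$ is nuclear.
\end{lemma}

\begin{proof}
Let $\phi,\psi$ be as in Fact \ref{fact:kavruk}. Then $\psi$ extends to a representation of $P$ whose range commutes with that of $\phi$. The product map is ucp on $A\omax P=A\omin P$. Its restriction to $A\omin\cW$ is therefore completely contractive. This restriction sends $1_A\otimes1_{\cW}$ to the identity, so it is completely positive.
\end{proof}

\begin{theorem}\label{thm:max}
There is a computable presentation $D^\#$ with the following property. Let $A^\#$ be computable. If $A$ is nuclear, then $(A\omax B)^\#$ is computable for every computable $B^\#$. If $A$ is not nuclear, then $(A\omax D)^\#$ is $X$-computable if and only if $X\ge_T\emptyset'$.
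\end{theorem}

\begin{proof}
The nuclear case is Lemma \ref{lem:semi}. By Proposition \ref{prop:universal}, $P^\#$ is computable. Taking direct sums in \eqref{eq:rfd} and perturbing, we see that for each $s$ some rational tuple $\vec y^{\,s}$ in the open unit ball of some $M_d(\cW^*)$ satisfies \eqref{eq:approx}. We can find one by searching. This gives a matrix approximation of $P^\#$ in which each assignment $\vec x\mapsto\vec y^{\,s}$ extends to a $*$-homomorphism. Let $K$ be the halting set, and put
\[
D:=\textstyle\bigoplus_e^+P_e^K .
\]
By Lemma \ref{lem:switch}, $D^\#$ is computable.

Suppose that $A$ is not nuclear. By Lemma \ref{lem:detect} and density, there are generated points $a_i$, rational $*$-polynomials $q_i$ and rationals $r<r'$ such that $t:=\sum_ia_i\otimes q_i(\vec x)\in A\odot P$ satisfies
\[
\|t\|_{\min}<r<r'<\|t\|_{\max}.
\]
Let $t_e\in A\omax D$ be given by the same expression in the special points of the $e$-th summand. If $e\notin K$, then $\|t_e\|=\|t\|_{\max}>r'$. If $e\in K$, then $P_e^K$ is a finite-dimensional quotient of $P$. So $A\omax P_e^K=A\omin P_e^K$ is a quotient of $A\omin P$, and $\|t_e\|<r$. Hence any oracle which computes the norm of $(A\omax D)^\#$ decides $K$. Conversely, this presentation is c.e.\ by Lemma \ref{lem:semi}, so $\emptyset'$ computes its norm.
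\end{proof}

\begin{remark}
Kavruk's theorem serves only to make $D$ independent of $A$. If $A$ is not nuclear, some $\sum_ia_i\otimes b_i$ in some $A\odot B$ has minimal norm less than $1$ and maximal norm greater than $1$. We may take the $a_i$ to be linearly independent generated points, with span $E$. By \eqref{eq:dual}, $e_i^*\mapsto b_i$ is completely contractive. So $\sum_ia_i\otimes x_i\in A\odot C^*\langle E^*\rangle$ has minimal norm $1$ and maximal norm greater than $1$, and $C^*\langle E^*\rangle$ can replace $P$.
\end{remark}

\section{Effective exactness}\label{sec:min}

\begin{definition}\label{def:effexact}
Let $A^\#$ be a computable presentation of $A\subseteq B(H)$.
\begin{enumerate}
\item $A^\#$ is \textbf{effectively exact} if, from a tuple $\vec a$ of generated points and a rational $\epsilon>0$, one can compute $n$ and an index for a computable ucp map $\phi:A\to M_n$ such that $\max_i\|\psi\phi(a_i)-a_i\|<\epsilon$ for some ucp map $\psi:M_n\to B(H)$.
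\item An \textbf{exactness modulus} for $A^\#$ is an algorithm which, given a linearly independent tuple of generated points with span $E$ and a rational $\epsilon>0$, returns $n$ with $\gamma_n(E)<1+\epsilon$.
\end{enumerate}
\end{definition}

By Arveson's extension theorem, (1) does not depend on the faithful representation. We will pass from tensor norms to a modulus, and from a modulus to an embedding.

\subsection{From tensor norms to a modulus}

\begin{proposition}\label{prop:test}
For every computable $A^\#$ there is a computable $B^\#$ such that, if $(A\omin B)^\#$ is computable, then $A^\#$ has an exactness modulus.
\end{proposition}

\begin{proof}
Effectively list the linearly independent tuples of generated points as $\vec a^{\,0},\vec a^{\,1},\dots$, with spans $E^0,E^1,\dots$. For $j,e\in\N$, put
\[
F_{j,e}:=\begin{cases}(E^j_{[s]})^*&\text{if machine $e$ halts after exactly $s\ge1$ steps,}\\(E^j)^*&\text{if machine $e$ does not halt.}\end{cases}
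\]
These operator spaces are uniformly computable. Indeed, to compute norms in $M_m(F_{j,e})$, run machine $e$ for $m$ steps. If it has halted, use Lemma \ref{lem:trunc}(1). If not, then $M_m(F_{j,e})=M_m((E^j)^*)$ by Lemma \ref{lem:trunc}(2), whatever happens later. By Proposition \ref{prop:universal},
\[
B:=\textstyle\bigoplus^+_{j,e}C^*\langle F_{j,e}\rangle
\]
has a computable presentation.

Let $t_{j,e}:=\sum_ia_i^j\otimes x_i$, where $\vec x$ is the basis of $F_{j,e}$ in the summand indexed by $(j,e)$. The minimal norm is injective, so \eqref{eq:dual} gives
\begin{equation}\label{eq:jump}
\|t_{j,e}\|_{\min}=\begin{cases}\gamma_s(E^j)&\text{if machine $e$ halts after exactly $s$ steps,}\\1&\text{if machine $e$ does not halt.}\end{cases}
\end{equation}

Now assume that $(A\omin B)^\#$ is computable, and let $j$ and $\epsilon$ be given. By the recursion theorem with parameters, we can compute the index $e$ of a machine that does the following. It finds a rational $r$ with $|r-\|t_{j,e}\|_{\min}|<\epsilon/2$, and then halts if and only if $r<1+\epsilon/2$.

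If this machine did not halt, \eqref{eq:jump} would give $\|t_{j,e}\|_{\min}=1$, so $r<1+\epsilon/2$ and it would halt. Thus it halts, after a number $s$ of steps which we find by running it. By \eqref{eq:jump} again, $\gamma_s(E^j)<r+\epsilon/2<1+\epsilon$. We return $s$.
\end{proof}

\begin{remark}
If $A$ is not exact, then $\inf_s\gamma_s(E^j)>1$ for some $j$. By \eqref{eq:jump}, the norm of $(A\omin B)^\#$ then computes the halting problem.
\end{remark}

\begin{lemma}\label{lem:cb}
Suppose that $A^\#$ has an exactness modulus. Let $F$ be a computable operator space on $\C^k$, and let $\vec a$ be a linearly independent $k$-tuple of computable points of $A^\#$. Then the cb-norm of $u:F\to A$, $u(e_i)=a_i$, is computable uniformly in $F$ and $\vec a$.
\end{lemma}

\begin{proof}
Let $E$ be the span of $\vec a$, and let $\epsilon>0$ be rational. The norms of the coordinate functionals on $E$ are computable. Apply the modulus to a tuple of generated points sufficiently close to $\vec a$. By \eqref{eq:perturb} and Lemma \ref{lem:trunc}(4), this lets us compute $n$ with $\gamma_n(E)<1+\epsilon$. By Lemma \ref{lem:trunc}(3), the computable number $\|u^{(n)}\|$ determines $\|u\|_\cb$ up to the factor $1+\epsilon$.
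\end{proof}

\subsection{From a modulus to an embedding}

We use three classical properties of $\Ot$.

\begin{fact}[{\cite{KP}; see also \cite[Sections 5.2 and 6.3]{Rordam}}]\label{fact:O2}
\
\begin{enumerate}
\item Every separable exact \cstar-algebra embeds into $\Ot$.
\item Every ucp map $\Ot\to\Ot$ is a point-norm limit of maps $x\mapsto s^*xs$, with $s\in\Ot$ an isometry.
\item There are Cuntz pairs in $\Ot$ which commute with a given finite subset up to any given error.
\end{enumerate}
\end{fact}

Here a Cuntz pair is a pair of isometries $o_1,o_2$ with $o_1o_1^*+o_2o_2^*=1$. The next lemma is a form of the uniqueness argument of \cite[Section 1]{KP}. We include the proof because the algorithm needs an explicit bound.

\begin{lemma}\label{lem:unique}
Let $0<\delta\le1$. Let $(u_0,\dots,u_k)$ and $(v_0,\dots,v_k)$ be linearly independent tuples of unitaries in $\Ot$ with $u_0=v_0=1$. Suppose that $\theta:u_j\mapsto v_j$ and its inverse have cb-norm at most $1+\delta$. Then there is a unitary $w\in\Ot$ with $\|w^*u_jw-v_j\|<20\,\delta^{1/4}$ for all $j$.
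\end{lemma}

\begin{proof}
As $\Ot$ is nuclear, there are ucp maps $\phi:\Ot\to M_n$ and $\psi:M_n\to\Ot$ with $\|\psi\phi(v_j)-v_j\|<(2-\sqrt3)\sqrt\delta$. Put $c:=\|\phi\theta\|_\cb\in[1,1+\delta]$. By the extension and representation theorems for completely bounded maps \cite[Theorems 8.2 and 8.4]{Paulsen}, we may write $\phi\theta(x)=cV^*\pi(x)W$, where $\pi$ is a representation of $\Ot$ and $V,W$ are isometries. Since $cV^*W=1$,
\[
\|W-cV\|^2=c^2-1\le3\delta .
\]
So the ucp map $T:=\psi(W^*\pi(\cdot)W)$ satisfies $\|T(u_j)-v_j\|<2\sqrt\delta$. By Fact \ref{fact:O2}(2), there is an isometry $s$ with $\|s^*u_js-v_j\|<2\sqrt\delta$ for all $j$. Put $\eta:=2\delta^{1/4}$. Then
\[
\|s^*u_j-v_js^*\|^2=\|u_js-sv_j\|^2\le2\|s^*u_js-v_j\|<\eta^2 .
\]
By symmetry, there is an isometry $t$ with $\|t^*v_j-u_jt^*\|=\|v_jt-tu_j\|<\eta$.

For a Cuntz pair $o_1,o_2$, set
\[
z_1:=so_1,\quad z_2:=1+s(o_2-1)s^*,\qquad y_1:=to_1,\quad y_2:=1+t(o_2-1)t^* .
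\]
Direct multiplication shows that $(z_1,z_2)$ and $(y_1,y_2)$ are Cuntz pairs. By Fact \ref{fact:O2}(3), we may choose $o_1,o_2$ to commute with the $u_j$ and $v_j$ so well that
\[
\|u_jz_1-z_1v_j\|<\eta,\quad\|[u_j,z_2]\|<4\eta,\quad\|v_jy_1-y_1u_j\|<\eta,\quad\|[v_j,y_2]\|<4\eta .
\]
The element $w:=z_1y_2^*+z_2y_1^*$ is unitary, and
\[
u_jw-wv_j=(u_jz_1-z_1v_j)y_2^*+z_1[v_j,y_2^*]+[u_j,z_2]y_1^*+z_2(u_jy_1^*-y_1^*v_j).
\]
Because $u_j$ and $v_j$ are unitary, the four terms have norms less than $\eta$, $4\eta$, $4\eta$ and $\eta$. These sum to $20\delta^{1/4}$.
\end{proof}

\begin{proposition}\label{prop:embed}
Let $A^\#$ be computable. If both $A^\#$ and $\Ot$ have exactness moduli, then $A^\#$ embeds computably into $\Ot$.
\end{proposition}

\begin{proof}
By Fact \ref{fact:exact}, $A$ is exact. Fix an embedding $\iota:A\to\Ot$, which need not be computable. We use it only to show that certain searches terminate.

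The unitaries $e^{ih}$, with $h$ the real part of a generated point, span a dense subspace of $A$. List them as $g_0,g_1,\dots$, each occurring infinitely often. We build linearly independent tuples $(u_0,\dots,u_{k(n)})$ with spans $E_n$, starting from $u_0=1$ and $k(0)=0$. At step $n$, compute a rational $r$ with $|r-d(g_n,E_n)|<2^{-n}$, and append $g_n$ if $r\ge2^{-n}$. In either case $d(g_n,E_{n+1})<2^{1-n}$. So $\bigcup_nE_n$ is dense in $A$.

The polar parts of those generated points $x\in\Ot$ with $\|x^*x-1\|<1/2$ and $\|xx^*-1\|<1/2$ form a computable dense sequence of unitaries. Put $\delta_n:=(2^{-n}/20)^4$. We choose $v_0^n=1$ and unitaries $v^n_1,\dots,v^n_{k(n)}$ from this sequence such that:
\begin{enumerate}
\item[(a)] the tuple $(v_j^n)_{j\le k(n)}$ is linearly independent, and $\theta_n:u_j\mapsto v_j^n$ and its inverse have cb-norm less than $1+\delta_n$;
\item[(b)] $\|v_j^{n+1}-v_j^n\|<2^{-n}$ for $j\le k(n)$.
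\end{enumerate}
These conditions are c.e., by Lemma \ref{lem:cb} applied to $\Ot$ for $\theta_n$ and to $A^\#$ for $\theta_n^{-1}$. So it suffices to show that a choice at stage $n$ can always be continued.

Apply Lemma \ref{lem:unique} to $(\iota(u_j))_{j\le k(n)}$ and $(v_j^n)_{j\le k(n)}$. We obtain a unitary $w$ with $\|w^*\iota(u_j)w-v_j^n\|<2^{-n}$ for $j\le k(n)$. The tuple $(w^*\iota(u_j)w)_{j\le k(n+1)}$ then meets the requirements for stage $n+1$, with both cb-norms equal to $1$. By \eqref{eq:perturb}, so does every sufficiently close tuple. Hence the search terminates.

By (b), the unitaries $v_j:=\lim_nv_j^n$ are uniformly computable. By (a), $u_j\mapsto v_j$ extends to a unital complete isometry $\theta:A\to\Ot$, which is therefore ucp. Each $u_j$ is a unitary with unitary image, so it lies in the multiplicative domain of $\theta$. Thus $\theta$ is an embedding. To compute $\theta(a)$ to within $\epsilon$, search for a rational combination $\sum c_ju_j$ within $\epsilon$ of $a$, and use $\sum c_jv_j$.
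\end{proof}

\subsection{The effective embedding theorem}

\begin{theorem}\label{thm:min}
For a computable presentation $A^\#$, the following are equivalent:
\begin{enumerate}
\item $A^\#$ embeds computably into $\Ot$.
\item $A^\#$ embeds computably into a computable presentation of a nuclear algebra.
\item $A^\#$ is effectively exact.
\item $(A\omin B)^\#$ is computable for every computable $B^\#$.
\item $A^\#$ has an exactness modulus.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) holds because $\Ot$ is nuclear.

(2)$\Rightarrow$(3). Regard $A$ as a subalgebra of the nuclear algebra $N$. Given $\vec a$ and $\epsilon$, approximate $\vec a$ to within $\epsilon/3$ by generated points of $N^\#$. Applying \cite[Theorem A]{EGMM} to these, we compute ucp maps $\phi:N\to M_n$ and $\psi:M_n\to N$ with $\|\psi\phi(a_i)-a_i\|<\epsilon$. Return $\phi|_A$. To witness that it works, compose $\psi$ with a ucp extension $N\to B(H)$ of the inclusion of $A$.

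(3)$\Rightarrow$(4). Let $t=\sum_ia_i\otimes b_i$ be a generated point, and compute $\phi$ for $\vec a$ and $\epsilon$. Tensoring $\phi$ and $\psi$ with $\id_B$ gives contractions, so
\[
\Big\|\sum_i\phi(a_i)\otimes b_i\Big\|\le\|t\|_{\min}\le\Big\|\sum_i\phi(a_i)\otimes b_i\Big\|+\epsilon\sum_i\|b_i\|.
\]
The norm on the left is computable by Fact \ref{fact:basic}(1).

(4)$\Rightarrow$(5) is Proposition \ref{prop:test}.

(5)$\Rightarrow$(1). By the implications already proved, $\Ot$ has an exactness modulus. Now apply Proposition \ref{prop:embed}.
\end{proof}

\begin{corollary}\label{cor:jump}
Every computable presentation of an exact \cstar-algebra has a $\emptyset'$-computable embedding into $\Ot$.
\end{corollary}

\begin{proof}
The number $\gamma_n(E)$ is the supremum over $m$ of the computable norms of $\id:M_m(E_{[n]})\to M_m(E)$. So $\gamma_n(E)\le1+\epsilon/2$ is a $\Pi^0_1$ condition, and $\emptyset'$ can search for an $n$ satisfying it. Relativize Theorem \ref{thm:min}.
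\end{proof}

Condition (4) allows us to effectivize permanence theorems without examining their proofs. Here is the effective form of Kirchberg's theorem that exactness passes to quotients.

\begin{corollary}
Suppose that the computable presentation $A^\#$ embeds computably into $\Ot$. Let $I$ be a proper closed ideal generated by a c.e.\ set of generated points. If the quotient presentation $(A/I)^\#$ is computable, then it embeds computably into $\Ot$.
\end{corollary}

\begin{proof}
Let $B^\#$ be computable. Exact algebras are locally reflexive, so
\[
(A/I)\omin B=(A\omin B)/(I\omin B);
\]
see \cite[Chapter 9]{BO}. As $(A\omin B)^\#$ is computable, the norm on the right is right-c.e.\ by Fact \ref{fact:basic}(2). The norm on the left is left-c.e.\ by Lemma \ref{lem:semi}. Apply Theorem \ref{thm:min}.
\end{proof}

\section{Exact algebras with no computable embedding}\label{sec:counter}

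\subsection{The free group}

Let $R:=C^*_r(F_2)$, and let $\lambda_1,\dots,\lambda_4\in R$ be the two canonical generators and their inverses. Present $R$ by $1$ and $\vec\lambda$. Call a tuple \emph{symmetric} if it has the form $(w_1,w_2,w_1^*,w_2^*)$ with $w_1,w_2$ unitary, and order $\vec\lambda$ in this way. By Fell's absorption principle and Kesten's computation of the spectral radius,
\begin{equation}\label{eq:kesten}
\Big\|\sum_{i=1}^4w_i\otimes\lambda_i\Big\|_{\min}=2\sqrt3<3.6\qquad\text{for every symmetric }\vec w .
\end{equation}
We write $\overline A$ for the conjugate algebra of $A$. We identify $\overline R$ with $R$ by $\overline{\lambda_i}\mapsto\lambda_i$.

\begin{lemma}\label{lem:free}
The presentation $R^\#$ is computable and embeds computably into a computable presentation $N^\#$ of a nuclear algebra. It has a matrix approximation by symmetric tuples $\vec y^{\,s}\in(M_{d_s})^4$ in which each $d_s$ is a power of $2$.
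\end{lemma}

\begin{proof}
By Spielberg \cite{Spielberg}, $N:=C(\partial F_2)\rtimes F_2$ is a simple Cuntz--Krieger algebra. Its generators $S_g$ are indexed by the generators of $F_2$ and their inverses, and $R\subseteq N$ with $\lambda_g=S_g+S_{g^{-1}}^*$. The standard presentation of $N$ is c.e.\ by Fact \ref{fact:basic}(2). Since $N$ is simple, it is computable \cite[Theorem 3.14]{Fox}. This proves the first assertion.

Haagerup and Thorbj\o rnsen \cite[Theorem B]{HT} found unitary representations $\pi_d:F_2\to M_d$ with $\lim_d\|\pi_d(x)\|=\|\lambda(x)\|$ for all $x\in\C F_2$. Rational unitaries are dense in each unitary group. So we can find $\vec y^{\,s}$ by searching.
\end{proof}

We fix this matrix approximation for the rest of the paper.

\subsection{The construction}

To defeat all presentations at once, we code a c.e.\ set by properties of the algebra itself. For an odd prime $p$, say that $A$ has \emph{property} $(*_p)$ if there are projections $f,q\in A$, a row $r\in M_{1,p}(A)$ and elements $z_1,\dots,z_4\in A$ with
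\begin{gather}
\|r^*r-1_p\otimes f\|<\tfrac12,\qquad\|rr^*-(1-q)\|<\tfrac12,\label{eq:div}\\
\Big\|\sum_iz_iqz_i^*-q\Big\|<\tfrac1{10},\qquad\Big\|\sum_iz_i\otimes\overline{z_i}\Big\|_{A\omin\overline A}<\tfrac9{10}.\label{eq:nonamen}
\end{gather}
Informally, $1-q$ is divisible by $p$, and the corner under $q$ is non-amenable or zero. The property passes along unital $*$-homomorphisms.

\begin{lemma}\label{lem:uhf}
A UHF algebra $U$ whose supernatural number is prime to $p$ does not have $(*_p)$.
\end{lemma}

\begin{proof}
Suppose that $f,q,r,\vec z$ are witnesses. If $q\ne0$, let $\sigma$ be the tracial state of $Q:=qUq$. The left and right representations show that $x\otimes\overline y\mapsto\sigma(xy^*)$ is a state on $Q\omax\overline Q=Q\omin\overline Q$. With $z_i':=qz_iq$, we obtain from \eqref{eq:nonamen} that
\[
\tfrac9{10}<\sigma\Big(\sum_iz_i'z_i'^*\Big)\le\Big\|\sum_iz_i'\otimes\overline{z_i'}\Big\|_{\min}<\tfrac9{10},
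\]
which is absurd. So $q=0$.

By \eqref{eq:div}, $v:=(rr^*)^{-1/2}r$ satisfies $vv^*=1$ and $\|v^*v-r^*r\|=\|1-rr^*\|<1/2$. Hence the projections $v^*v$ and $1_p\otimes f$ are at distance less than $1$, and so are equivalent. It follows that $f$ has trace $1/p$. No projection in $U$ has this trace.
\end{proof}

\begin{lemma}\label{lem:ce}
If an $X$-computable sequence in $\Ot$ generates a copy of $A$, then the set of odd primes $p$ for which $A$ has $(*_p)$ is $X$-c.e.
\end{lemma}

\begin{proof}
Identify $A$ with the copy. Fix a rational polynomial $x$ in the sequence with $\|1_A-x\|<1/2$. Then $1_A-(1_A-x)^n$ is a polynomial in $x$ without constant term, and it lies within $2^{-n}$ of $1_A$. So $1_A$ is $X$-computable. Applying functional calculus to the self-adjoint polynomials $h$ with $\|h^2-h\|<1/8$ gives an $X$-computable dense sequence of projections of $A$.

The inequalities \eqref{eq:div} and \eqref{eq:nonamen} are open, so it suffices to search for witnesses among these projections and the rational polynomials. The last norm in \eqref{eq:nonamen} can be evaluated in $\Ot\omin\overline{\Ot}$, which is computable by Lemma \ref{lem:semi}. The others are norms of matrices over $\Ot$.
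\end{proof}

\begin{theorem}\label{thm:degree}
From an index for a c.e.\ set $C$, one can compute an index for a computable presentation $A_C^\#$ of an exact \cstar-algebra such that, for every oracle $X$, the following are equivalent:
\begin{enumerate}
\item $X\ge_TC$.
\item $A_C^\#$ has an $X$-computable embedding into $\Ot$.
\item Some $X$-computable sequence in $\Ot$ generates a copy of $A_C$.
\end{enumerate}
\end{theorem}

\begin{proof}
List the odd primes as $\ell_0,\ell_1,\dots$, and put $U_e:=\bigotimes_{i\ne e}M_{\ell_i}$. Let $R_e^C$ be the algebras of Lemma \ref{lem:switch}. Inside $\prod_eR_e^C\otimes U_e$, define
\[
A_n:=\bigoplus_{e<n}(R_e^C\otimes U_e)\ \oplus\ \bigotimes_{i<n}M_{\ell_i},
\]
where the last summand is embedded diagonally into the coordinates $e\ge n$. Then $A_n\subseteq A_{n+1}$. Let $A_C$ be the closure of the union, presented by its unit and the special points and matrix units of all these summands. Each $A_n$ is exact, so $A_C$ is exact. A generated point lies in some $A_n$ that we can find, and there its norm is a finite maximum of norms of matrices over $\C$ or over the $R_e^C$. So $A_C^\#$ is computable.

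(1)$\Rightarrow$(2). Let $N_e$ be the algebra $N$ of Lemma \ref{lem:free} if $e\notin C$, and let $N_e:=M_{d_s}$ if $e$ enters $C$ at stage $s$. The algebras $N_e$ and the inclusions $R_e^C\subseteq N_e$ are uniformly $C$-computable. Repeating the construction with $N_e$ in place of $R_e^C$ gives a $C$-computable embedding of $A_C^\#$ into a $C$-computable presentation of a nuclear algebra. Relativize Theorem \ref{thm:min}.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). We claim that $A_C$ has $(*_{\ell_e})$ if and only if $e\notin C$. If $e$ enters $C$ at stage $s$, then the $e$-th coordinate maps $A_C$ unitally into $M_{d_s}\otimes U_e$. As $d_s$ is a power of $2$, Lemma \ref{lem:uhf} shows that $(*_{\ell_e})$ fails.

If $e\notin C$, let $q$ be the unit of the summand $R\otimes U_e$, and let $z_i:=\frac12\lambda_i\otimes1$ in that summand. Then $\sum_iz_iqz_i^*=q$, and $\|\sum_iz_i\otimes\overline{z_i}\|_{\min}=\sqrt3/2<9/10$ by \eqref{eq:kesten}. Every other summand of $A_{e+1}$ contains a unital copy of $M_{\ell_e}$. So there is a system of $\ell_e\times\ell_e$ matrix units $(f_{ij})$ with $\sum_if_{ii}=1-q$. Taking $f:=f_{11}$ and $r:=(f_{11},f_{21},\dots,f_{\ell_e1})$ makes both norms in \eqref{eq:div} zero. This proves the claim.

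By Lemma \ref{lem:ce}, the complement of $C$ is $X$-c.e. Since $C$ is c.e., $X$ computes $C$.
\end{proof}

Taking $C=\emptyset'$ shows that Corollary \ref{cor:jump} is optimal. The algebras $A_C$ have many ideals, and we do not know whether this can be avoided.

\begin{question}
Is there a simple, computably presented, exact \cstar-algebra which is not isomorphic to any subalgebra of $\Ot$ generated by a computable sequence?
\end{question}

\section{Arithmetical completeness}\label{sec:index}

The indices of computable presentations form a $\Pi^0_2$ set, as do the indices of c.e.\ presentations \cite[Theorem 12.1]{AF}. As in \cite{EGMM}, a property is $\Gamma$-complete \emph{within} one of these classes if its index set is in $\Gamma$ and every set in $\Gamma$ reduces to it by a computable function taking all its values in the class.

\subsection{Nuclearity}

Let $\|\cdot\|_\pi$ be the projective Banach space norm on $A\odot A$, and let $m:A\odot A\to A$ be multiplication. For $a\in A$ and $d\in A\odot A$, put $[a,d]:=(a\otimes1)d-d(1\otimes a)$.

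\begin{fact}[\cite{Johnson,Connes,Haagerup}]\label{fact:amen}
$A$ is nuclear if and only if, for every finite tuple $\vec a$ and every $\epsilon>0$, there is $d\in A\odot A$ with
\begin{equation}\label{eq:diag}
\|d\|_\pi<2,\qquad\max_i\|m(d)a_i-a_i\|<\epsilon,\qquad\max_i\|[a_i,d]\|_\pi<\epsilon .
\end{equation}
\end{fact}

Indeed, Haagerup proved that a nuclear algebra has a virtual diagonal of norm one, and this yields approximate diagonals of norm at most one. Conversely, a bounded approximate diagonal gives amenability by Johnson's theorem, and hence nuclearity by that of Connes. The advantage of \eqref{eq:diag} is that it can be certified by upper bounds on norms alone.

\begin{lemma}\label{lem:proj}
If $A^\#$ is c.e., then $\|\sum_ia_i\otimes b_i\|_\pi$ is right-c.e., uniformly in $A^\#$ and in the generated points $a_i,b_i$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of formal rational $*$-polynomials in the special points, with the seminorm induced by $A$. For $t\in\mathcal P\otimes_{\Q(i)}\mathcal P$, let $\nu(t)$ be the infimum of $\sum_j\|p_j\|\|q_j\|$ over all formal decompositions $t=\sum_jp_j\otimes q_j$. Equality of formal tensors is decidable, so $\nu$ is right-c.e. Clearly $\nu(t)\ge\|t\|_\pi$.

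The Hausdorff completion $Z$ of $\mathcal P\otimes_{\Q(i)}\mathcal P$ for $\nu$ is a complex Banach space. Since $\nu(p\otimes q)\le\|p\|\|q\|$, the map $(p,q)\mapsto p\otimes q$ extends to a contractive complex-bilinear map $A\times A\to Z$. The universal property of the projective norm now gives $\nu(t)\le\|t\|_\pi$.
\end{proof}

\begin{theorem}\label{thm:nucindex}
Nuclearity is $\Pi^0_2$-complete within the class of computable presentations and within the class of c.e.\ presentations.
\end{theorem}

\begin{proof}
In Fact \ref{fact:amen} we may restrict $\vec a$ to generated points, because $d$ is bounded. We may restrict $d$ to sums of tensors of generated points, because \eqref{eq:diag} is open. For a c.e.\ presentation, \eqref{eq:diag} is then $\Sigma^0_1$ by Lemma \ref{lem:proj}. So nuclearity is $\Pi^0_2$ in both classes.

For hardness, let $C$ be a c.e.\ set. The presentation of $\bigoplus^+_eR_e^C$ is computable, uniformly in an index for $C$. Its $e$-th summand is finite-dimensional if $e\in C$, and is the non-nuclear algebra $R$ otherwise. So it is nuclear if and only if $C=\N$, which is a $\Pi^0_2$-complete condition.
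\end{proof}

\subsection{Exactness}

For $S\subseteq\N$, let $R_S$ be the \cstar-subalgebra of $R\oplus\prod_{s\in S}M_{d_s}$ generated by the symmetric tuple $w_i:=\lambda_i\oplus\bigoplus_{s\in S}y_i^s$. Present it by $1$ and $\vec w$. For infinite $S$, such algebras are familiar from \cite{HT}.

\begin{lemma}\label{lem:RS}
$R_S$ is exact if and only if $S$ is finite. The presentation $R_S^\#$ is computable if $S$ is computable, and c.e.\ if $S$ is co-c.e., uniformly in each case.
\end{lemma}

\begin{proof}
For finite $S$, the algebra $R_S$ is a subalgebra of an exact algebra. Suppose that $S$ is infinite and $R_S\subseteq B(H)$ is exact. Choose ucp maps $\phi:R_S\to M_n$ and $\psi:M_n\to B(H)$ with $\|\psi\phi(w_i)-w_i\|<1/10$. For $s\in S$,
\[
4=\Big\|\sum_iy_i^s\otimes\overline{y_i^s}\Big\|\le\Big\|\sum_iw_i\otimes\overline{y_i^s}\Big\|\le\Big\|\sum_i\phi(w_i)\otimes\overline{y_i^s}\Big\|+0.4 .
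\]
By \eqref{eq:approx}, the tuples $\overline{\vec y^{\,s}}$ embed $R$ into any nonprincipal ultraproduct of the $M_{d_s}$, $s\in S$. Embeddings are completely isometric, so passing to the limit gives
\[
3.6\le\Big\|\sum_i\phi(w_i)\otimes\lambda_i\Big\|\le\Big\|\sum_iw_i\otimes\lambda_i\Big\|_{\min}.
\]
This contradicts \eqref{eq:kesten}.

For $t\ge j$, \eqref{eq:approx} shows that $\|p_j(\vec w)\|$ lies between
\[
\mu_t:=\max\big(\{\|p_j(\vec\lambda)\|\}\cup\{\|p_j(\vec y^{\,s})\|:s\in S,\ s\le t\}\big)
\]
and $\mu_t+2^{-t}$. The numbers $\mu_t$ are uniformly computable if $S$ is computable, and uniformly right-c.e.\ if $S$ is co-c.e.
\end{proof}

\begin{theorem}\label{thm:exindex}
\
\begin{enumerate}
\item Exactness is $\Pi^0_3$-complete within the class of computable presentations.
\item Exactness is $\Pi^0_4$-complete within the class of c.e.\ presentations.
\item Computable embeddability into $\Ot$ is $\Sigma^0_3$-complete within the class of computable presentations.
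\end{enumerate}
\end{theorem}

\begin{proof}
Write $W_e$ for the $e$-th c.e.\ set. We use that finiteness of $W_e$ is $\Sigma^0_2$-complete, and that cofiniteness and computability of $W_e$ are $\Sigma^0_3$-complete \cite[Chapter IV]{Soare}.

(1) By Fact \ref{fact:exact}, exactness says that, for each linearly independent tuple of generated points with span $E$ and each rational $\epsilon>0$, there is $n$ with $\gamma_n(E)\le1+\epsilon$. The last condition is $\Pi^0_1$, so exactness is $\Pi^0_3$.

Given a $\Pi^0_3$ set $Y$, choose a computable $g$ such that $x\in Y$ if and only if $W_{g(x,n)}$ is finite for all $n$. Let $S(x,n)$ be the computable set of stages at which $W_{g(x,n)}$ receives an element. By Lemma \ref{lem:RS}, the presentation of $\bigoplus_n^+R_{S(x,n)}$ is computable uniformly in $x$, and the algebra is exact if and only if $x\in Y$.

(2) A c.e.\ presentation is uniformly $\emptyset'$-computable. Relativizing (1) therefore gives the upper bound. Given a $\Pi^0_4$ set $Y$, choose a computable $g$ such that $x\in Y$ if and only if $W_{g(x,n)}$ is cofinite for all $n$. Put $S(x,n):=\N\setminus W_{g(x,n)}$. By Lemma \ref{lem:RS}, the presentation of $\bigoplus_n^+R_{S(x,n)}$ is c.e.\ uniformly in $x$, and the algebra is exact if and only if $x\in Y$.

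(3) A given program is an exactness modulus if it halts on every admissible input $(E,\epsilon)$ with a correct output $n$. Replacing $\epsilon$ by $\epsilon/2$, we may take correctness to be the $\Pi^0_1$ condition $\gamma_n(E)\le1+\epsilon/2$. The admissible inputs form a c.e.\ set, so the existence of a modulus is $\Sigma^0_3$. By Theorem \ref{thm:min}, so is computable embeddability. By Theorem \ref{thm:degree}, $A_{W_e}^\#$ embeds computably into $\Ot$ if and only if $W_e$ is computable, which gives hardness.
\end{proof}

\end{document}
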